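\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}

\title{Minimal hypertori and capillary cones from a height estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Firester and Tsiamis that $\mathbb{S}^p\times\mathbb{S}^q\times\mathbb{S}^1$ embeds minimally in $\mathbb{S}^{p+q+2}$ for all $p,q\geq 1$. One explicit inequality bounds the height of a profile curve in terms of its endpoints, and supplies all the compactness needed for a continuity argument. No blow-up limits or asymptotics near the singular orbits are required. The same argument produces capillary minimal cones of every contact angle.
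\end{abstract}

\maketitle

\section{Introduction}

We give an elementary construction of the minimal hypersurfaces $\bS^p\times\bS^q\times\bS^1\subset\bS^{p+q+2}$ found by Firester and Tsiamis~\cite{FT1}, and of the associated capillary cones.
Symmetry reduces the problem to finding a plane curve, solving an ODE, that leaves a line and returns to it at the same prescribed angle.
We show that such curves form a compact set once their heights are bounded below.
The desired curve is then obtained from a nearly flat one in two moves: raising its top, and sliding one of its endpoints.

The reduction of symmetric minimal hypersurfaces to curves goes back to Hsiang-Lawson~\cite{HL}.
Carlotto-Schulz~\cite{CS} settled the case $p=q$ by shooting, and Wang-Wang-Zhou~\cite{WWZ} treated $p=q=1$ by equivariant min-max theory.
The general case was proved in~\cite{FT1}, building on the capillary analysis of~\cite{FTW}.
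Lai-Wei~\cite{LW} gave a second proof, modeled on Riedler's construction of self-shrinkers~\cite{R}, which allows any isoparametric hypersurface in place of $\bS^p\times\bS^q$; see also~\cite{FT2}.

The main result is the following, cf.~\cite[Theorem 1.1]{FT1}.

\begin{theorem}\label{thm:main}
Let $p,q\geq1$ be integers. The round sphere $\bS^{p+q+2}$ contains an embedded minimal hypersurface diffeomorphic to $\bS^p\times\bS^q\times\bS^1$.
\end{theorem}

A minimal cone in a half-space is \textit{capillary} if it meets the boundary hyperplane at a constant angle.
Theorem~\ref{thm:main} corresponds to a right angle.
Our proof handles all angles at once, so it also yields~\cite[Theorem 1.2]{FT1}.

\begin{theorem}\label{thm:capillary}
Let $p,q\geq 1$ and $\theta\in(0,\frac\pi2]$.
The half-space $\bR^{p+q+3}_+$ contains a capillary minimal cone of contact angle $\theta$ whose link is an embedded $\bS^p\times\bS^q\times[0,1]$.
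Its group of orthogonal symmetries is $O(p+1)\times O(q+1)$, up to index two if $p=q$.
For $\theta=\frac\pi2$, the link doubles to a non-isoparametric minimal $\bS^p\times\bS^q\times\bS^1$ that is invariant under $O(p+1)\times O(q+1)\times\bZ_2$.
\end{theorem}

When $p=q$, the first of the two moves suffices, and it gives the interpolating family of~\cite[Theorem 1.3]{FT1}.
Recall that a function $U\geq0$ solves the \textit{one-phase problem} if $\Delta U=0$ in $\{U>0\}$ and $|\nabla U|=1$ on the regular part of $\partial\{U>0\}$.

\begin{theorem}\label{thm:family}
For $p=q$, the cones of Theorem~\ref{thm:capillary} can be chosen from a smooth family $\{\operatorname{graph}U_h\}_{h\in(0,h_*]}$, whose contact angles $\Theta(h)$ fill $(0,\frac\pi2]$ and satisfy $\Theta(h_*)=\frac\pi2$.
As $h\downarrow0$, the graphs of $U_h/\tan\Theta(h)$ converge, locally smoothly away from the origin, to the graph of a homogeneous solution of the one-phase problem.
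\end{theorem}

The earlier proofs for $p\neq q$ follow the scheme of Angenent~\cite{A}: one shoots from a point of the equator near a singular orbit, and moves this point inward until the curve closes up.
Most of the work goes into degenerate shots.
In~\cite{FT1}, this involves solutions of infinite slope, comparison with hypergeometric functions, and a blow-up argument leading to a Riccati equation.
In~\cite{LW}, it involves a blow-up to the catenoid, fine asymptotics near the singular orbits, and the exclusion of a limiting shot that never returns.

We keep the sliding step of Angenent and the conformal coordinates of~\cite{LW}.
We also borrow the idea of shooting from the top of the curve, used in~\cite{FT1} for $p=q$, and a Clairaut-type identity, forms of which appear in~\cite[\S 4]{LW} and~\cite[(3.17)]{CLW}.
The simplification has two sources.
First, the estimate of Lemma~\ref{lem:height} prevents, in one stroke, escape to the poles and escape to the singular orbits.
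Second, the sliding step starts from a curve obtained by shooting from the top, so shots from near a singular orbit never have to be studied.
Beyond the formula for mean curvature, we use only the existence, uniqueness, and smooth dependence theorems for regular ODE.

\section{Construction of the profile curves}\label{sec:construction}

Throughout, we write $m:=p+q$ and $n:=m+2$, and we decompose $\bR^{n+1}=\bR^{p+1}\oplus\bR^{q+1}\oplus\bR$.
The Mercator parametrization
\[
F(x,y,\xi,\eta):=\frac{(\cos x\,\xi,\ \sin x\,\eta,\ \sinh y)}{\cosh y},\qquad (x,y)\in(0,\tfrac\pi2)\times\bR,\quad \xi\in\bS^p,\quad \eta\in\bS^q,
\]
is a diffeomorphism onto an open subset of $\bS^n$, in which the round metric becomes
\begin{equation}\label{eq:metric}
\cosh^{-2}y\,\bigl[dx^2+dy^2+\cos^2x\,d\xi^2+\sin^2x\,d\eta^2\bigr].
\end{equation}
We introduce the functions
\begin{align*}
w(x)&:=\cos^px\,\sin^qx, & f(x)&:=-w'/w=p\tan x-q\cot x,\\
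W(y)&:=\cosh^{1-n}y, & g(y)&:=-W'/W=(n-1)\tanh y.
\end{align*}
The function $f$ is strictly increasing, and we denote its zero by $x_*$.

Let $\gamma(s)=(x(s),y(s))$ be a curve in the strip with Euclidean unit tangent $(\cos\alpha,\sin\alpha)$ and normal $\nu=(-\sin\alpha,\cos\alpha)$.
It generates the hypersurface $\Sigma_\gamma:=F(\gamma\times\bS^p\times\bS^q)$.
For the metric in brackets in~\eqref{eq:metric}, the mean curvature is $-\dot\alpha+\partial_\nu\log w$.
After the conformal change it is $\cosh y\,(-\dot\alpha+\partial_\nu\log (wW))$.
Hence $\Sigma_\gamma$ is minimal exactly when
\begin{equation}\label{eq:ode}\tag{$\star$}
\dot x=\cos\alpha,\qquad \dot y=\sin\alpha,\qquad \dot\alpha=f(x)\sin\alpha-g(y)\cos\alpha .
\end{equation}
Exchanging the two sphere factors corresponds to the transformation
\begin{equation}\label{eq:swap}
(x,y,\alpha)(s)\longmapsto(\tfrac\pi2-x,\,y,\,-\alpha)(-s),
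\end{equation}
which takes solutions for the pair $(p,q)$ to solutions for the pair $(q,p)$.

\subsection{Arches and their cones}\label{sec:arches}

An \textit{arch} is a solution of~\eqref{eq:ode} on a compact interval $[s_-,s_+]$ such that
\[
y\geq0,\qquad |\alpha|\leq\tfrac\pi2,\qquad y(s_-)=y(s_+)=0,\qquad h:=\max y>0.
\]
We call $h$ its \textit{height}, $a:=x(s_-)$ and $b:=x(s_+)$ its \textit{feet}, and $\theta_-:=\alpha(s_-)$ and $\theta_+:=-\alpha(s_+)$ its \textit{angles}.
The transformation~\eqref{eq:swap} takes arches to arches and exchanges the two ends.

The lines $\{y=0\}$ and $\{x=x_*\}$ solve~\eqref{eq:ode} and contain no arch, so by uniqueness an arch is never tangent to either of them.
Since $\dot\alpha=\pm f(x)$ wherever $\alpha=\pm\frac\pi2$, along every arch we have
\begin{equation}\label{eq:transversal}
y=0\implies\dot y\neq0,\qquad\qquad |\alpha|=\tfrac\pi2\implies\dot\alpha\neq0.
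\end{equation}
It follows that $y>0$ and $|\alpha|<\frac\pi2$ on $(s_-,s_+)$, and that $\theta_\pm\in(0,\frac\pi2]$.
Thus an arch $\gamma$ is the graph of a function $y(x)$ on $[a,b]$, positive in the interior, and $\Sigma_\gamma$ is an embedded minimal $\bS^p\times\bS^q\times[0,1]$ in the upper hemisphere.
By~\eqref{eq:metric}, its two boundary components meet the equator at the angles $\theta_\pm$, measured inside the region under the graph.
The cone over $\Sigma_\gamma$ is the graph of
\begin{equation}\label{eq:cone}
U(\rho\cos x\,\xi,\rho\sin x\,\eta)=\rho\sinh y(x),\qquad \rho\geq 0,\quad a\leq x\leq b,
\end{equation}
and it is capillary precisely when $\theta_-=\theta_+$.

\subsection{Analysis of the profile equation}

Differentiating along a solution of~\eqref{eq:ode} gives the two identities
\begin{equation}\label{eq:clairaut}
\frac{d}{ds}(w\sin\alpha)=-wg\cos^2\alpha,\qquad\qquad \frac{d}{ds}(W\cos\alpha)=-Wf\sin^2\alpha .
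\end{equation}
The first one leads to our main estimate: an arch is never tall, and it is low if either foot is near the boundary of the strip.

\begin{lemma}\label{lem:height}
Along an arch, $\alpha$ vanishes only at the highest point. The length of the arch is at most $\frac\pi2+2h$, and
\begin{equation}\label{eq:height}
h^2\leq 2\pi^2\min\{w(a),w(b)\}^{1/m}.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:clairaut}, $w\sin\alpha$ is strictly decreasing along the arch.
So $\alpha$ vanishes exactly once, and $y$ first rises and then falls.
As $x$ is monotone, the length bound follows.

The function $u:=w^{1/m}=\cos^{p/m}x\,\sin^{q/m}x$ is uniformly concave. Indeed, $u\geq\sin^2x\cos^2x$ and $2pq\geq m$, so
\[
u''=\Bigl(\frac{f^2}{m^2}-\frac{f'}{m}\Bigr)u=-\Bigl(1+\frac{pq}{m^2\sin^2x\cos^2x}\Bigr)u\leq-\frac{pq}{m^2}\leq-\frac1{2m}.
\]
Using~\eqref{eq:swap}, we may assume that $u(a)\leq u(b)$.
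Then $u(x)-u(a)\geq\frac1{4m}(x-a)(b-x)$ on $[a,b]$, because the difference of the two sides is concave and non-negative at both endpoints.
On the rising part of the arch we have $0<w(x)\sin\alpha\leq w(a)$, so Bernoulli's inequality gives
\[
\cot^2\alpha\geq\Bigl(\frac{u(x)}{u(a)}\Bigr)^{2m}-1\geq 2m\,\frac{u(x)-u(a)}{u(a)}\geq\frac{(x-a)(b-x)}{2u(a)}.
\]
Integrating $dy/dx=\tan\alpha$ over the rising part, we obtain
\[
h\leq\sqrt{2u(a)}\int_a^b\frac{dx}{\sqrt{(x-a)(b-x)}}=\pi\sqrt{2u(a)}.\qedhere
\]
\end{proof}

We deduce the closedness and openness properties used in both moves.

\begin{lemma}\label{lem:continuity}
Arches have the following properties.
\begin{enumerate}[(i)]
\item A sequence of arches whose heights have a positive lower bound has a subsequence converging to an arch, with convergence of the feet and the angles.
\item Let $\gamma$ be an arch, and let $\tilde\gamma$ be a solution whose initial data are sufficiently close to those of $\gamma$.
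Then $\tilde y$ has unique zeros $\tilde s_\pm$ near $s_\pm$, depending smoothly on the data.
If $\theta_+<\frac\pi2$ and $\tilde\alpha(\tilde s_-)\leq\frac\pi2$, then $\tilde\gamma$ is an arch on $[\tilde s_-,\tilde s_+]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $w\leq1$, and $w\to0$ at both ends of $(0,\frac\pi2)$.
So~\eqref{eq:height} bounds the heights from above and confines both feet to a compact subinterval of $(0,\frac\pi2)$.
The arches therefore lie in a fixed compact subset of the domain of~\eqref{eq:ode}, and their lengths are bounded.
After passing to a subsequence, the initial data and the lengths converge, and hence so do the solutions.
The conditions defining an arch pass to the limit.

(ii) Extend $\gamma$ slightly beyond $[s_-,s_+]$.
By~\eqref{eq:transversal} and the implicit function theorem, the zeros $\tilde s_\pm$ exist and vary smoothly, and $\tilde y>0$ between them.
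Now let $\theta_+<\frac\pi2$.
The inequality $|\tilde\alpha|<\frac\pi2$ holds by continuity, except possibly near $s_-$ when $\theta_-=\frac\pi2$.
In that case $\dot\alpha(s_-)<0$ by~\eqref{eq:transversal}, so $\tilde\alpha$ is decreasing on a fixed neighborhood of $s_-$, and the bound $\tilde\alpha(\tilde s_-)\leq\frac\pi2$ is preserved there for $s\geq\tilde s_-$.
\end{proof}

The first move raises the top of a nearly flat arch.
Let $\gamma_h$ be the solution of~\eqref{eq:ode} with $(x,y,\alpha)(0)=(x_*,h,0)$.
We say that $\gamma_h$ is an arch if it restricts to one on an interval containing $0$; by Lemma~\ref{lem:height}, its height is then $h$.

\begin{proposition}\label{prop:raise}
There is an $h_*>0$ such that $\{\gamma_h\}_{h\in(0,h_*]}$ is a smooth family of arches, whose larger angle $\Theta(h):=\max\{\theta_-,\theta_+\}$ satisfies $\lim_{h\downarrow0}\Theta(h)=0$ and $\Theta(h_*)=\frac\pi2$.
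In particular, $\Theta$ takes every value in $(0,\frac\pi2]$.
\end{proposition}

\begin{proof}
For graphs $y=y(x)$, the system~\eqref{eq:ode} reads $y''=(1+(y')^2)(f(x)y'-g(y))$, and $\gamma_0$ is the zero solution.
Hence, over any compact subinterval of $(0,\frac\pi2)$ and for small $h$, the curve $\gamma_h$ is the graph of a function $y_h$, and $y_h/h$ converges smoothly to the solution of the linearized problem
\begin{equation}\label{eq:linear}
(wv')'=-g'(0)\,wv,\qquad v(x_*)=1,\quad v'(x_*)=0.
\end{equation}
Suppose that $v>0$ on $[x_*,\frac\pi2)$.
Then $wv'$ decreases strictly from $0$, so $v'\leq-c/w$ near $\frac\pi2$ for some $c>0$.
Since $p\geq1$, the function $1/w$ is not integrable at $\frac\pi2$, and $v\to-\infty$, a contradiction.
Thus $v$ has a zero to the right of $x_*$, and likewise one to the left, since $q\geq1$.
Zeros of $v$ are simple, so for small $h>0$ the curve $\gamma_h$ is an arch with $\Theta(h)=O(h)$.

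Let $(0,h_*)$ be the largest interval of this form on which $\gamma_h$ is an arch with $\Theta(h)<\frac\pi2$.
By~\eqref{eq:height}, $h_*$ is finite, and by Lemma~\ref{lem:continuity}(i), $\gamma_{h_*}$ is an arch.
Lemma~\ref{lem:continuity}(ii) shows that the family is smooth on $(0,h_*]$.
It also shows that $\Theta(h_*)=\frac\pi2$, as otherwise the interval could be enlarged.
\end{proof}

The second move slides the steeper foot inward until the two angles agree.

\begin{proposition}\label{prop:slide}
For every $\theta\in(0,\frac\pi2]$, there is an arch with $\theta_-=\theta_+=\theta$.
\end{proposition}

\begin{proof}
Let $A$ be the set of left feet of arches with $\theta_+\leq\theta_-=\theta$.
Proposition~\ref{prop:raise} provides an arch whose larger angle is $\theta$.
The claim is unchanged under~\eqref{eq:swap}, so after exchanging $p$ and $q$ if necessary, we may assume that $A$ contains a point $a_0$.

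If an arch has $a\geq x_*$, then $f>0$ along its interior, and the second identity in~\eqref{eq:clairaut} gives $\cos\theta_+<\cos\theta_-$.
Hence $A\subset(0,x_*)$.
The solutions with initial data in the compact set $[a_0,x_*]\times\{0\}\times\{\theta\}$ satisfy $\dot y\geq\frac12\sin\theta$ for a uniform positive time, so the arches among them have heights bounded away from zero.
By Lemma~\ref{lem:continuity}(i), $A$ has a largest element $\bar a$.

If the arch starting from $(\bar a,0,\theta)$ had $\theta_+<\theta$, then by Lemma~\ref{lem:continuity}(ii) the solution starting from $(\bar a+\varepsilon,0,\theta)$ would also be an arch with $\theta_+<\theta$, for small $\varepsilon>0$.
This contradicts the choice of $\bar a$, so $\theta_+=\theta$.
\end{proof}

\section{Proofs of the theorems}

It remains to translate Propositions~\ref{prop:raise} and~\ref{prop:slide} into statements about hypersurfaces.

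\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the arch of Proposition~\ref{prop:slide} with $\theta=\frac\pi2$.
Since $g$ is odd, each of the reflected curves $s\mapsto(x,-y,\pm\pi-\alpha)(2s_\mp-s)$ solves~\eqref{eq:ode}, and it has the same data as the arch at $s=s_\mp$.
By uniqueness, the arch and its mirror image in $\{y=0\}$ join smoothly at both feet, forming a closed curve $\hat\gamma$.
This curve is simple, because the arch is a graph with $y>0$ in the interior.
Therefore $\Sigma_{\hat\gamma}=F(\hat\gamma\times\bS^p\times\bS^q)$ is an embedded minimal $\bS^p\times\bS^q\times\bS^1$ in $\bS^{p+q+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capillary}]
By Section~\ref{sec:arches}, the arch of Proposition~\ref{prop:slide} generates an $O(p+1)\times O(q+1)$-invariant capillary minimal cone with the required angle and link.
An orthogonal symmetry of the cone permutes the boundary components $\bS^p(\cos t)\times\bS^q(\sin t)$, $t\in\{a,b\}$, of the link, and fixes the vertical direction.
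The two principal distributions of such a product span $\bR^{p+1}$ and $\bR^{q+1}$.
So the symmetry either preserves these subspaces or exchanges them, and the latter requires $p=q$.

For $\theta=\frac\pi2$, the double $\Sigma_{\hat\gamma}$ is also invariant under $y\mapsto-y$.
By~\eqref{eq:metric}, its principal curvature along $\bS^q$ is $\cosh y\;\partial_\nu\log(\sin x/\cosh y)$.
This continuous function equals $-\cot a<0$ at one foot and $\cot b>0$ at the other, so $\Sigma_{\hat\gamma}$ is not isoparametric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
For $p=q$ we have $x_*=\frac\pi4$, and~\eqref{eq:swap} fixes the initial data of $\gamma_h$.
The arches of Proposition~\ref{prop:raise} are therefore symmetric, with $\theta_-=\theta_+=\Theta(h)$, and~\eqref{eq:cone} gives the required family $U_h=\rho\sinh y_h$.

As $h\downarrow0$, the feet converge to the two zeros of $v$ nearest to $\frac\pi4$, at which $|v'|$ takes the same value $c>0$ by symmetry.
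Thus $\tan\Theta(h)=ch+o(h)$, and $U_h/\tan\Theta(h)\to U_0:=\rho v/c$ locally smoothly in $\{\rho>0\}$, up to the free boundary.
There we have $|\nabla U_0|=|v'|/c=1$.
Finally, $g'(0)=n-1$, so~\eqref{eq:linear} gives $\Delta(\rho v)=\rho^{-1}\bigl((n-1)v+w^{-1}(wv')'\bigr)=0$.
\end{proof}

The construction of the profile curves used only that $g=-W'/W$ is smooth, odd, and positive on $(0,\infty)$, with $g'(0)>0$.
It therefore covers the isoparametric case as well.
For a closed connected isoparametric hypersurface $M\subset\bS^{n-1}$ with $\ell$ distinct principal curvatures and multiplicities $p,q$, the computation in~\cite[\S 2]{LW} shows that the profile equation, after dilating the Mercator strip by $\frac\ell2$, is~\eqref{eq:ode} with $g(y)=\frac{2(n-1)}{\ell}\tanh\frac{2y}{\ell}$.
Proposition~\ref{prop:slide} then recovers the minimal embeddings $M\times\bS^1\hookrightarrow\bS^n$ of~\cite{LW,FT2}, together with the capillary hypersurfaces $M\times[0,1]$ of every angle from~\cite{FT2}.

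\end{document}
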